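\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CR}{\mathcal{CR}}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title[The topology of the complete regularization]{An elementary proof of Lazar's theorem on the complete regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lazar showed that the complete regularization of a locally compact $\sigma$-compact space, not necessarily Hausdorff, carries the quotient topology and is paracompact. We prove this directly from the definitions, by truncating one series of continuous functions. The proof needs no hyperspace, no theorem on $k_\omega$-spaces, and neither Urysohn's lemma nor Tietze's theorem. We also give a short derivation of Lazar's criterion for the complete regularization of a second countable locally compact space to be second countable and locally compact.
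\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

The primitive ideal space of a $C^*$-algebra is locally compact but often fails to be Hausdorff. A customary remedy, going back to Dauns and Hofmann \cite{DH}, is to identify the points that continuous functions cannot tell apart. The resulting set has two natural topologies, which were compared by Archbold and Somerset \cite{AS}. Lazar \cite{L} proved that they agree whenever the original space is locally compact and $\sigma$-compact. Our purpose is to give a simpler proof of that theorem. Only general topology is involved.

Throughout, no separation axiom is assumed, and a space is called locally compact if each neighbourhood of a point contains a compact neighbourhood of that point. For a space $X$, let $C^b(X)$ be the algebra of bounded continuous complex functions on $X$. Write $x\sim y$ when no member of $C^b(X)$ distinguishes $x$ from $y$, and let $q:X\to\gamma(X):=X/{\sim}$ be the canonical map. We regard the members of $C^b(X)$ also as functions on $\gamma(X)$. They generate the completely regular topology $\tau_{cr}$, and they are continuous for the quotient topology $\tau_q$. Hence $\tau_{cr}\subset\tau_q$, and both topologies are Hausdorff. The inclusion can be proper for a locally compact $X$, by an example of Somerset reported in \cite{L}.

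The proof in \cite{L} realizes $\gamma(X)$ as a quotient of the space of nonempty closed limit sets of $X$, with Fell's topology, and then applies a theorem of Morita \cite{Mo} on Hausdorff quotients of locally compact $\sigma$-compact Hausdorff spaces. The shortest alternative that we know in the literature avoids the hyperspace. By \cite[Theorem 1.1]{Mi}, $(\gamma(X),\tau_q)$ is a $k_\omega$-space, and Hausdorff $k_\omega$-spaces are normal; see \cite{FT}. This normality is proved by induction over compact subspaces, each of which is first shown to be normal. One either builds nested pairs of relatively open sets, after which Urysohn's lemma supplies the function, or else extends a function from each compact subspace to the next by Tietze's theorem. Both versions are written out, more generally for preordered spaces, by Minguzzi \cite[Sections 2 and 3]{Mi}.

In Section \ref{S:main} we keep the idea of an induction over compact sets, but dispense with normality, Urysohn's lemma and Tietze's theorem. The definition of $\sim$ already provides functions on all of $X$, so nothing has to be extended. We add up such functions, choosing each term to vanish on the part of the earlier compact sets where the sum has not yet exceeded $1$. Cut off at height $1$, the series is locally a finite sum. This construction is our contribution. The two other steps are classical and are proved here in full: Lemma \ref{L:sep} is the maximum--minimum argument from the Kakutani--Stone proof of the Stone--Weierstrass theorem (see \cite{St}), and the passage to paracompactness is the familiar argument for completely regular Lindel\"of spaces.

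Section \ref{S:CR} treats the application to second countable spaces given in \cite{L}; it is not needed for the main theorem. None of the works cited in this paper is used in a proof.

We abbreviate $\{x\mid f(x)<c\}$ to $\{f<c\}$, and similarly for other inequalities. The interior of a set $C$ is denoted by $\Int C$.

\section{Equality of the two topologies}\label{S:main}

We first pass from pairs of points to pairs of compact sets.

\begin{lem}\label{L:sep}
Let $A$ and $B$ be compact subsets of a space $X$ with $q(A)\cap q(B)=\emptyset$. Then there is a continuous $g:X\to[0,\infty)$ such that $g=0$ on $A$ and $g>1$ on $B$.
\end{lem}

\begin{proof}
If $A$ or $B$ is empty, a constant will do. For $a\in A$ and $b\in B$ take $u\in C^b(X)$ with $u(a)\neq u(b)$. Then $h_{ab}:=3|u-u(a)|/|u(b)-u(a)|-1$ equals $-1$ at $a$ and $2$ at $b$. For fixed $a$, finitely many of the open sets $\{h_{ab}>1\}$ cover $B$. The maximum $h_a$ of the corresponding functions is negative at $a$ and exceeds $1$ on $B$. Finitely many of the open sets $\{h_a<0\}$ cover $A$. The minimum $h$ of the corresponding functions is negative on $A$ and exceeds $1$ on $B$. Put $g:=\max(h,0)$.
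\end{proof}

The following is \cite[Theorem 2.6]{L}.

\begin{thm}\label{T:main}
For every locally compact $\sigma$-compact space $X$, the topologies $\tau_q$ and $\tau_{cr}$ coincide and make $\gamma(X)$ a paracompact space.
\end{thm}

\begin{proof}
Each compact subset of $X$ is covered by the interiors of finitely many compact sets, so there are compact sets $K_1,K_2,\dots$ whose interiors cover $X$. Let $V\in\tau_q$ and $x_0\in q^{-1}(V)$. The set $F:=X\setminus q^{-1}(V)$ is closed and is a union of equivalence classes.

Put $A_0:=\{x_0\}$, and suppose that $A_{n-1}$ is compact and disjoint from $F$. Lemma \ref{L:sep}, applied to $A_{n-1}$ and $F\cap K_n$, gives a continuous $g_n\geq0$ on $X$ with
\[
 g_n=0\ \text{ on }A_{n-1},\qquad g_n>1\ \text{ on }F\cap K_n.
\]
Then $A_n:=A_{n-1}\cup(K_n\cap\{g_n\leq1\})$ is again compact and disjoint from $F$, and the induction continues. Allowing the sum to be infinite, define
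\[
 f:=\min\Bigl(1,\sum_{n=1}^{\infty}g_n\Bigr).
\]
If $x\in K_n$, then either $g_n(x)>1$, or else $x\in A_n$ and so $g_m(x)=0$ for all $m>n$. In both cases
\[
 f(x)=\min\bigl(1,\,g_1(x)+\dots+g_n(x)\bigr).
\]
Thus $f$ is continuous on each $\Int K_n$, and therefore $f\in C^b(X)$. Moreover $f(x_0)=0$ and $f=1$ on $F$. Consequently $\{f<1\}$, taken in $\gamma(X)$, is a $\tau_{cr}$-open neighbourhood of $q(x_0)$ inside $V$. This proves $\tau_q=\tau_{cr}$.

Now let $\mathcal U$ be an open cover of $\gamma(X)$. We have just seen that each point is a zero of some continuous $f:\gamma(X)\to[0,1]$ for which $\{f<1\}$ lies in a member of $\mathcal U$. Since $\gamma(X)$ is $\sigma$-compact, there is a sequence $f_1,f_2,\dots$ of such functions for which the sets $\{f_n<1/2\}$ cover $\gamma(X)$. The open sets
\[
 W_n:=\{f_n<1\}\cap\bigcap_{i<n}\{f_i>1/2\}
\]
refine $\mathcal U$. They cover $\gamma(X)$, because $y\in W_n$ for the least $n$ with $f_n(y)<1$. They form a locally finite family, because $\{f_i<1/2\}$ misses $W_n$ for all $n>i$. Hence $\gamma(X)$ is paracompact.
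\end{proof}

\begin{rem}
The proof uses only one compact neighbourhood of each point of $X$. It does rely on the fact that continuous functions separate the points of $\gamma(X)$. Morita's theorem assumes only that the quotient is Hausdorff, and so has to produce such functions; for $\gamma(X)$ that work is unnecessary.
\end{rem}

\section{The second countable case}\label{S:CR}

A second countable locally compact space $X$ is covered by countably many compact neighbourhoods, so Theorem \ref{T:main} applies to it. Following \cite{L}, we call $X$ a $\CR$-space when the Hausdorff space $\gamma(X)$ is also second countable and locally compact.

The next result is \cite[Theorem 3.3]{L}, where it is deduced from a countable separating family of functions, the hyperspace of limit sets and a theorem of A.~H.~Stone \cite{S}. We obtain both nontrivial implications at once from a standard argument with sequences; compare \cite[Section 3]{LS}, where that argument is used for Hausdorff $X$.

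\begin{thm}\label{T:CR}
For a second countable locally compact space $X$, each of the following statements implies the other two:
\begin{itemize}
\item[(i)] $X$ is a $\CR$-space;
\item[(ii)] $\gamma(X)$ is locally compact;
\item[(iii)] $\gamma(X)$ is first countable.
\end{itemize}
\end{thm}

\begin{proof}
Plainly (i) implies (ii) and (iii). Fix a countable base of $X$. For each pair $B,B'$ of its members for which there is a compact set $C$ with $B\subset C\subset B'$, select one such $C$. Let $\mathcal C$ be the countable family of finite unions of the selected sets. By local compactness, every point of an open set $O\subset X$ is interior to a selected set contained in $O$. Hence $O=\bigcup_n\Int C_n$ for some increasing sequence of sets $C_n\in\mathcal C$ contained in $O$.

Assume (ii) or (iii). Let $V$ be an open neighbourhood of $y\in\gamma(X)$, and take such a sequence for $O=q^{-1}(V)$. It suffices to show that one of the compact sets $q(C_n)\subset V$ is a neighbourhood of $y$. Indeed, $\gamma(X)$ is then locally compact, and the sets $\Int q(C)$ with $C\in\mathcal C$ form a countable base.

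Choose neighbourhoods $N_n\subset V$ of $y$ as follows. Under (ii) let them all equal one compact neighbourhood, and under (iii) let them form a decreasing base at $y$. If no $q(C_n)$ is a neighbourhood of $y$, we can pick $y_n\in N_n\setminus q(C_n)$. In either case the sequence $(y_n)$ has a cluster point $z\in V$, and $z\in q(C_m)$ for some $m$. Since $y_n\notin q(C_m)$ for $n\geq m$, the set $W:=V\setminus\{y_n\mid n\geq m\}$ contains $z$. The fibres of $q$ are closed, and $q^{-1}(y_n)$ misses $C_k$ when $n\geq k$. Therefore
\[
 q^{-1}(W)=\bigcup_{k}\Bigl((\Int C_k)\setminus\bigcup_{m\leq n<k}q^{-1}(y_n)\Bigr)
\]
is open. So $W$ is an open neighbourhood of $z$ that contains no $y_n$ with $n\geq m$, contrary to the choice of $z$.
\end{proof}

\end{document}
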